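\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{hidelinks}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\DeclareMathOperator{\dist}{dist}

\title[A Short Proof of Ma's Separation Theorem]
{A Short Proof of Ma's Theorem on Iterated Function Systems with a Common Attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K\subset\R^d$ be generated by a finite system of contracting
similitudes with the strong separation condition. Ma recently proved
that every generating system of $K$ with the open set condition is
then strongly separated too. We give a short proof, which uses only
the volume of the neighbourhoods of $K$, an induction on the scale
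and one upper limit. The method also yields two quantitative
refinements. An example in the plane shows that the graph-directed
analogue of the theorem is false.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

This note concerns the separation properties of two iterated function
systems with the same self-similar attractor.

By an \emph{iterated function system} (IFS) on $\R^d$, $d\geq1$, we
always mean a finite family $\Phi=\{\phi_i\}_{i=1}^m$, $m\geq2$, of
similitudes with ratios $a_i\in(0,1)$. Its \emph{attractor} is the
unique non-empty compact set $K$ with $K=\bigcup_i\phi_i(K)$, and we
say that $\Phi$ \emph{generates} $K$. Write
\begin{equation*}
a_*=\min_i a_i,\qquad
\delta_\Phi=\min_{i\neq k}\dist\bigl(\phi_i(K),\phi_k(K)\bigr).
\end{equation*}

The \emph{strong separation condition} (SSC) asks that the pieces
$\phi_i(K)$ be pairwise disjoint, that is, $\delta_\Phi>0$. The
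\emph{open set condition} (OSC) asks for a non-empty open set $U$
whose images $\phi_i(U)$ lie in $U$ and are pairwise disjoint. Under
the SSC, the open $\delta_\Phi/2$-neighbourhood of $K$ is such a set.
The only result we quote in the proof of the main theorem is
Hutchinson's dimension formula \cite[Section~5.3]{Hutchinson1981}:
if $\Phi$ satisfies the OSC, then
\begin{equation}\label{eq:dimension}
\sum_{i=1}^m a_i^s=1,\qquad\text{where } s=\dimH K
\end{equation}
is the Hausdorff dimension of $K$.

The following folklore question appears in
\cite[Question~1.1]{FengRuanXiong2023}.

\medskip
\noindent\textbf{Question.}
\emph{Are there two IFSs with the same attractor, both satisfying the
OSC, of which exactly one satisfies the SSC?}
\medskip

Feng, Ruan and Xiong \cite{FengRuanXiong2023} showed that there is no
such pair in which the system failing the SSC has equal ratios. The
general case would follow if every similar copy of an SSC attractor
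inside itself were relatively open. Elekes, Keleti and M\'ath\'e
\cite[Question~9.3]{ElekesKeletiMathe2010} had asked whether this is
so, but Xiao \cite{Xiao2024} found a counterexample. The separation
question was settled by Ma \cite[Theorem~1.1]{Ma2026}, and our purpose
is to give a simpler proof of that result.

\begin{theorem}[Ma]\label{thm:main}
If an IFS $\Phi$ on $\R^d$ with non-singleton attractor $K$ satisfies
the OSC and fails the SSC, then no IFS generating $K$ satisfies the SSC.
\end{theorem}

Ma combined this with a theorem of Schief \cite{Schief1994} to show
that a system which generates an SSC attractor, but fails the SSC, has
$\sum_i a_i^s>1$; see \cite[Corollary~1.2]{Ma2026}. Our proof gives
this inequality directly, with a margin of the optimal order.

\begin{corollary}\label{cor:excess}
Let $K$ be the attractor of an IFS with the SSC, and let $s=\dimH K$.
There is $c>0$ such that every IFS $\Phi$ which generates $K$ and fails
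the SSC satisfies
\begin{equation*}
\sum_{i=1}^m a_i^s\geq1+c\,a_*^s.
\end{equation*}
\end{corollary}

Theorem~\ref{thm:main} says that $\delta_\Phi>0$ for every OSC system
generating an SSC attractor. The same method determines $\delta_\Phi$
exactly.

\begin{corollary}\label{cor:gap}
Let $K$ be the attractor of an IFS with the SSC. Then $\delta_\Phi/a_*$
has the same value for all IFSs $\Phi$ which generate $K$ and satisfy
the OSC.
\end{corollary}

Let us compare the proof with the earlier ones. Feng, Ruan and Xiong
use an extremal argument for characteristic vectors, based on a theorem
from \cite{ElekesKeletiMathe2010}. Ma's proof, the only one we know of
in the general case, counts the $r$-chain components of $K$. It takes
the regularity of this count from \cite{RaoRuanYang2008} and proves two
counting lemmas. The resulting inequality is integrated over the scales
to produce an auxiliary function. That function is then shown to be
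both strictly increasing and an average of its own values at larger
scales.

We keep two of Ma's ideas. The systems are compared through a function
of the scale that depends only on $K$, and the two families of dilations
acting on this function commute
\cite[Lemma~2.3 and Section~5]{Ma2026}. We make two changes. First, our
function is the normalized volume of the $r$-neighbourhood of $K$, so
the additivity of Lebesgue measure takes the place of chain components
and the counting lemmas. Second, we apply a minimum principle to the
loss caused by an intersection of two pieces. After normalization, the
lower bound for this loss used in \cite{Ma2026} has order $r^s$ and
disappears as $r\to0$. The minimum principle improves it to a positive
constant. One can then simply let $r\to0$, with no integration over
scales and no auxiliary monotone function.

The volume function and its loss term are familiar from the renewal
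approach to Minkowski content of Gatzouras \cite{Gatzouras2000}; see
also \cite[Section~3]{Winter2015}, and Lalley \cite{Lalley1988} for
packing and covering numbers. Our induction is the usual way of
bounding a solution of a renewal equation. No theorem of renewal theory
is needed.

Section~\ref{sec:volume} introduces the volume function, and
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. The remaining
sections are supplements. The corollaries are proved in
Section~\ref{sec:corollaries}, and Section~\ref{sec:graph} gives a
negative answer to Ma's question on graph-directed systems.

\section{Neighbourhoods and a volume inequality}\label{sec:volume}

In this section, we express the separation of the pieces in terms of
volume. Write $E_r=\{x\in\R^d:\dist(x,E)<r\}$, and let $\lambda$ be
Lebesgue measure, scaled so that a ball of radius $r$ has measure $r^d$.
For an IFS $\Phi$ with attractor $K$ and $s=\dimH K$, put
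\begin{equation*}
f(r)=r^{s-d}\lambda(K_r),\qquad
g_\Phi(r)=\sum_{i=1}^m a_i^sf(r/a_i)-f(r)\qquad(r>0).
\end{equation*}
Since $\lambda(K_r)$ is finite and non-decreasing in $r$, the function
$f$ is bounded on compact subintervals of $(0,\infty)$.

\begin{lemma}\label{lem:volume}
If $\Phi$ satisfies the SSC, then $g_\Phi(r)=0$ for
$0<r\leq\delta_\Phi/2$. Otherwise $g_\Phi(r)\geq r^s$ for all $r>0$.
\end{lemma}

\begin{proof}
The set $V_i=(\phi_i(K))_r=\phi_i(K_{r/a_i})$ has measure
$a_i^d\lambda(K_{r/a_i})$, and $K_r=\bigcup_iV_i$. Hence
\begin{equation}\label{eq:overlap}
g_\Phi(r)=r^{s-d}\Bigl(\sum_i\lambda(V_i)
-\lambda\Bigl(\bigcup_iV_i\Bigr)\Bigr).
\end{equation}
If $r\leq\delta_\Phi/2$, the $V_i$ are pairwise disjoint. If two pieces
share a point, the open ball of radius $r$ about that point lies in two
of the $V_i$, so the bracket is at least $r^d$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

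In this section, we show that a second, strongly separated system keeps
$g_\Phi$ away from zero, and that this is incompatible with the OSC.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $K$ is also generated by an IFS $\Psi$ with the SSC and
with ratios $b_1\leq\dots\leq b_n$. Then $\sum_jb_j^s=1$ by
\eqref{eq:dimension}. Put $g=g_\Phi$ and $\rho=a_*\delta_\Psi/2>0$.
For $0<r\leq\rho$ we have
\begin{equation}\label{eq:average}
f(r)=\sum_{j=1}^nb_j^sf(r/b_j),\qquad
g(r)=\sum_{j=1}^nb_j^sg(r/b_j).
\end{equation}
Indeed, Lemma~\ref{lem:volume} for $\Psi$ gives the first identity at
every scale up to $\delta_\Psi/2$, in particular at $r$ and at each
$r/a_i$. Substituting these in the definition of $g(r)$ gives the second.

Let $M$ be the supremum of $f$ on $[\rho,\rho/b_1]$. By
Lemma~\ref{lem:volume} for $\Phi$, the bounds
\begin{equation}\label{eq:bounds}
f\leq M,\qquad g\geq\rho^s
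\end{equation}
hold on that interval. If they hold on $[t,\rho/b_1]$ for some
$0<t\leq\rho$, then they hold on $[b_nt,\rho/b_1]$: for $b_nt\leq r<t$,
every $r/b_j$ lies in $[t,\rho/b_1]$, and the sums in
\eqref{eq:average} are convex combinations. Since $b_n<1$, induction
gives \eqref{eq:bounds} on all of $(0,\rho]$.

Thus $L=\limsup_{r\to0}f(r)$ is finite, and
$f(r)+\rho^s\leq\sum_ia_i^sf(r/a_i)$ for $0<r\leq\rho$. Taking upper
limits as $r\to0$, we get
\begin{equation}\label{eq:limit}
L+\rho^s\leq L\sum_{i=1}^ma_i^s.
\end{equation}
As $\Phi$ satisfies the OSC, the right-hand side equals $L$ by
\eqref{eq:dimension}. This contradicts $\rho>0$.
\end{proof}

\section{Proofs of the corollaries}\label{sec:corollaries}

Throughout this section, $\Psi$ is a fixed IFS with the SSC which
generates $K$, and $b_1\leq\dots\leq b_n$ are its ratios.

\begin{proof}[Proof of Corollary~\ref{cor:excess}]
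The derivation of \eqref{eq:limit} did not use the OSC for $\Phi$.
The finite number $L$ depends only on $K$, and \eqref{eq:limit} forces
$L>0$. Dividing by $L$ gives the claim with $c=(\delta_\Psi/2)^s/L$.
\end{proof}

The order $a_*^s$ cannot be improved. If $\Phi$ consists of $\Psi$ and
a high iterate of one of its maps, then $\Phi$ generates $K$, fails the
SSC, and has $\sum_ia_i^s=1+a_*^s$.

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Let $\Phi$ generate $K$ and satisfy the OSC, so that $\delta_\Phi>0$ by
Theorem~\ref{thm:main}. Expanding both sides in terms of $f$ shows that
\begin{equation}\label{eq:symmetry}
\sum_{j=1}^nb_j^sg_\Phi(r/b_j)-g_\Phi(r)
=\sum_{i=1}^ma_i^sg_\Psi(r/a_i)-g_\Psi(r)\qquad(r>0).
\end{equation}
By \eqref{eq:overlap}, $g_\Phi(r)$ is zero for $r\leq\delta_\Phi/2$ and
positive for $r>\delta_\Phi/2$, since in the latter case two of the
open sets $V_i$ meet. The left-hand side of \eqref{eq:symmetry} is
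therefore zero on $(0,b_1\delta_\Phi/2]$ and positive on
$(b_1\delta_\Phi/2,\delta_\Phi/2]$. In the same way, the right-hand side
is zero on $(0,a_*\delta_\Psi/2]$ and positive on
$(a_*\delta_\Psi/2,\delta_\Psi/2]$. Hence
$b_1\delta_\Phi=a_*\delta_\Psi$, that is,
$\delta_\Phi/a_*=\delta_\Psi/b_1$.
\end{proof}

\section{A counterexample for graph-directed systems}\label{sec:graph}

A graph-directed system \cite{MauldinWilliams1988} assigns a contracting
similitude $\phi_e$ to each edge $e$ of a finite strongly connected
directed multigraph. Its attractor is the unique family of non-empty
compact sets $K_v$, one for each vertex, such that $K_v$ is the union of
the pieces $\phi_e(K_w)$ over all edges $e\colon v\to w$ leaving $v$.
The SSC means that the pieces of each $K_v$ are pairwise disjoint. The
OSC means that there are non-empty open sets $U_v$ such that, for each
$v$, the corresponding sets $\phi_e(U_w)$ lie in $U_v$ and are pairwise
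disjoint.

Ma \cite[Question~5.1]{Ma2026} asked whether an OSC system must satisfy
the SSC if it has the same graph and the same non-singleton sets $K_v$
as an SSC system. We show that it need not.

Let $A,C\subset[0,1]$ be the attractors of $\{(x+k)/6:k=0,2,3,5\}$ and
$\{x/6,(x+5)/6\}$, respectively, and put $B=A\cup(A+1)$. Then
$0,1\in A$, and we have the disjoint unions
\begin{align*}
6A&=A\sqcup(B+2)\sqcup(A+5),\qquad 6C=C\sqcup(C+5),\\
6B&=A\sqcup(B+2)\sqcup(B+5)\sqcup(B+8)\sqcup(A+11).
\end{align*}
The planar sets $P=A\times C$ and $Q=B\times C$ therefore decompose as
follows.
\begin{itemize}
\item[(a)] $P$ is a disjoint union of $4$ copies of $P$ and $2$ copies
of $Q$, all of ratio $1/6$.
\item[(b)] $Q$ is a disjoint union of $4$ copies of $P$ and $6$ copies
of $Q$, all of ratio $1/6$.
\item[(c)] $Q$ is the union of the two intersecting sets $P$ and
$P+(1,0)$.
\end{itemize}
Let $U_P=(0,1)^2$ and $U_Q=(0,2)\times(0,1)$. In each of (a)--(c), the
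corresponding copies of these rectangles are pairwise disjoint and lie
in the rectangle of the set being decomposed.

We define two systems, both of which decompose $Q$ by (b). To decompose
$P$, both begin with (a). The system $\Psi$ then applies (a) to two of
the four copies of $P$. The system $\Phi$ instead applies (b) to one
copy of $Q$ and (c) to the other. The resulting numbers of copies of
$P$ and of $Q$ are
\begin{equation*}
(2,2)+2\,(4,2)=(10,6)\ \text{ for }\Psi,\qquad
(4,0)+(4,6)+(2,0)=(10,6)\ \text{ for }\Phi,
\end{equation*}
and all ratios are $1/6$ or $1/36$. So the two systems have the same
strongly connected graph on two vertices and the same attractor $(P,Q)$.
The system $\Psi$ satisfies the SSC. The system $\Phi$ satisfies the OSC
with $U_P$ and $U_Q$, and it fails the SSC because of (c).

\begin{thebibliography}{99}

\bibitem{ElekesKeletiMathe2010}
M.~Elekes, T.~Keleti, A.~M\'ath\'e,
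\emph{Self-similar and self-affine sets: measure of the intersection of two copies},
Ergodic Theory Dynam. Systems \textbf{30} (2010), no.~2, 399--440.

\bibitem{FengRuanXiong2023}
D.-J.~Feng, H.-J.~Ruan, Y.~Xiong,
\emph{On separation properties for iterated function systems of similitudes},
Methods Appl. Anal. \textbf{30} (2023), no.~1, 17--26.

\bibitem{Gatzouras2000}
D.~Gatzouras,
\emph{Lacunarity of self-similar and stochastically self-similar sets},
Trans. Amer. Math. Soc. \textbf{352} (2000), no.~5, 1953--1983.

\bibitem{Hutchinson1981}
J.~E.~Hutchinson,
\emph{Fractals and self-similarity},
Indiana Univ. Math. J. \textbf{30} (1981), no.~5, 713--747.

\bibitem{Lalley1988}
S.~P.~Lalley,
\emph{The packing and covering functions of some self-similar fractals},
Indiana Univ. Math. J. \textbf{37} (1988), no.~3, 699--710.

\bibitem{Ma2026}
C.-Y.~Ma,
\emph{Separation conditions for iterated function systems with a common attractor},
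preprint (2026), arXiv:2609.17190.

\bibitem{MauldinWilliams1988}
R.~D.~Mauldin, S.~C.~Williams,
\emph{Hausdorff dimension in graph directed constructions},
Trans. Amer. Math. Soc. \textbf{309} (1988), no.~2, 811--829.

\bibitem{RaoRuanYang2008}
H.~Rao, H.-J.~Ruan, Y.-M.~Yang,
\emph{Gap sequence, Lipschitz equivalence and box dimension of fractal sets},
Nonlinearity \textbf{21} (2008), no.~6, 1339--1347.

\bibitem{Schief1994}
A.~Schief,
\emph{Separation properties for self-similar sets},
Proc. Amer. Math. Soc. \textbf{122} (1994), no.~1, 111--115.

\bibitem{Winter2015}
S.~Winter,
\emph{Minkowski content and fractal curvatures of self-similar tilings and generator formulas for self-similar sets},
Adv. Math. \textbf{274} (2015), 285--322; arXiv:1403.5201.

\bibitem{Xiao2024}
J.-C.~Xiao,
\emph{On a self-embedding problem for self-similar sets},
Ergodic Theory Dynam. Systems \textbf{44} (2024), no.~10, 3002--3011.

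\end{thebibliography}
\end{document}
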